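\documentclass[10pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Corol}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\wh}{\widehat}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\fin}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{\bf The exact Hannan--Quinn threshold in general causal time series with exogenous covariates, without identifiability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}:
We determine the smallest penalty that makes quasi-likelihood model selection strongly consistent for affine causal processes with exogenous covariates. The true parameter may lie on the boundary. When the parametrization is analytic, as for ARMAX-GARCH-X models, it may also be unidentified and the information matrix may be singular. We prove an exact law of the iterated logarithm for the quasi-likelihood ratio and find its limit distribution. This yields a constant $c^*$ such that the penalty $c\log\log n$ is strongly consistent for $c>c^*$ and is not for $c<c^*$. We show that
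$c^*\le\frac12\big(\mu_4+1+\sqrt{(\mu_4-3)^2+8\mu_3^2}\,\big)$,
where $\mu_j$ is the $j$-th moment of the noise, and that this bound is attained. For the orders of a strictly stationary GARCH process, $c^*=\mu_4-1$, with no moment condition on the observations. Counterexamples show that analyticity cannot be replaced by $C^\infty$ smoothness, and that the moment and memory conditions are sharp for the class.

\section{Introduction}
To select the orders or the covariates of a time series, one compares the true model with larger ones. These larger models are seldom regular. A superfluous volatility coefficient lies on the boundary of the parameter space. An ARMA or GARCH model whose two orders are both too large has common factors, and its parameter is not identified. We study these situations in the following class, where $X_t\in\R^{d_x}$ is a vector of covariates.

\medskip
\noindent\textbf{Class} $\mathcal{AC}$-$X(M_\theta,f_\theta)$: the processes $(Y_t)_{t\in\Z}$ such that
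\begin{equation}\label{model}
Y_t=M_\theta(Y_{t-1},\ldots;X_{t-1},\ldots)\,\xi_t+f_\theta(Y_{t-1},\ldots;X_{t-1},\ldots).
\end{equation}
Here $\theta$ ranges over a compact set $\Theta\subset\R^d$, $M_\theta>0$, and $(\xi_t)$ is an i.i.d.\ sequence with mean $0$ and variance $1$. We write $\theta^*$ for the true parameter and $\mu_j=\E\xi_0^j$.

\medskip
This class is due to Diop and Kengne (2021), and to Bardet and Wintenberger (2009) in the absence of covariates. Diop and Kengne assume identifiability and a nonsingular information matrix. Their Theorem 2.3 gives the limit distribution of the quasi-maximum likelihood estimator (QMLE), and an iterated logarithm bound when $\theta^*$ is an interior point. Their Theorem 3.1 concerns a penalty $\kappa_n$ per parameter and requires moments of order $r>4$. It gives weak consistency if $\kappa_n/\sqrt{\log\log n}\to\infty$. For an interior $\theta^*$, it gives strong consistency if $\kappa_n=c\log\log n$ with an unspecified large $c$.

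\medskip
Related results are in Bardet {\it et al.} (2020) and in Kengne (2021), who asks when strong consistency fails. For an interior, identified parameter, Kengne (2022) obtains weak consistency for diverging penalties, and further results under a proportionality condition between the two information matrices. Kamila (2021) proposes explicit constants under identifiability and eight moments, and Fasen and Kimmig (2017) give an eigenvalue constant for regular CARMA models. Bardet {\it et al.} (2023) point out that the identifiability assumption of this literature excludes overfitted ARMA models. For linear models, the constant $2$ goes back to Hannan and Quinn (1979) and, with common factors allowed, to Hannan (1980).

\medskip
Likelihood ratios without identifiability are studied by Dacunha-Castelle and Gassiat (1999), Liu and Shao (2003) and Ekvall {\it et al.} (2026). The closest almost sure result is that of Gassiat and van Handel (2013). For i.i.d.\ data and a true likelihood, they obtain a variational formula which is the prototype of (\ref{cstar}) below. They assume entropy, envelope and accessibility conditions on the normalized scores. We derive the corresponding properties from analyticity. The use of analyticity in singular models is due to Watanabe (2009), through resolution of singularities; see Jin (2026) for its combination with a compact law of the iterated logarithm. For unidentified regressions with dependent data, Mendes (2026) proves weak consistency under exponential moments and leaves open the almost sure $\log\log n$ theory. Both Gassiat and van Handel (2013) and Mendes (2026) allow unbounded orders, whereas our collection of models is finite, as in Diop and Kengne (2021).

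\medskip
We address the following points.
\begin{enumerate}
\item[(i)] \textbf{Inference without identifiability}. We find the almost sure cluster set and the limit distribution of the quasi-likelihood ratio. In the identified case, we find the cluster set of the QMLE, including on the boundary.
\item[(ii)] \textbf{Model selection}. We compute the threshold $c^*$, bound it sharply in terms of $\mu_3$ and $\mu_4$, and deduce a data-driven criterion.
\item[(iii)] \textbf{Slowly decaying memory}. For Lipschitz coefficients of order $k^{-\gamma}$, the works above on this class need at least $\gamma>3/2$. We cover every $\gamma>1$.
\item[(iv)] \textbf{Sharpness}. We give counterexamples for smooth singular models, weaker moments and smaller penalties. We also show that both outcomes occur at $c=c^*$.
\end{enumerate}
Section 2 states the assumptions and the results on inference, and Section 3 treats model selection. Section 4 contains examples and counterexamples. Section 5 concludes, and the proofs are gathered in Section 6.

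\section{Assumptions and inference}
\subsection{Assumptions}
We use the following notation:
\begin{itemize}
\item $\|\cdot\|$ is the Euclidean, Hilbert or operator norm, and $\|\cdot\|_r$ is the $L^r$ norm;
\item $\|g\|_K=\sup_{\theta\in K}\|g_\theta\|$, and $\partial$ denotes differentiation in $\theta$;
\item $\mathcal F_t=\sigma((Y_s,X_s),\,s\le t)$ and $H_\theta=M_\theta^2$;
\item for a function $\Psi_\theta$ of the past, $\Psi^t_\theta=\Psi_\theta(Y_{t-1},\ldots;X_{t-1},\ldots)$, and $\wh\Psi^t_\theta$ is obtained by replacing $(Y_s,X_s)$ by $0$ for $s\le0$.
\end{itemize}
Fix an exponent $\nu\ge1$, typically $1$ or $2$. Set $\Phi_\theta=(f_\theta,M_\theta^\nu)$ and $\sigma_t=M^t_{\theta^*}$. The two standing assumptions are the following.
\begin{enumerate}
\item[(\textbf{H0}):] $(Y_t,X_t)$ is stationary and ergodic and satisfies (\ref{model}) with $\theta^*\in\Theta$. The variable $\xi_t$ is independent of $\mathcal F_{t-1}$, $\mu_4<\infty$, $\E\log\sigma_0<\infty$, and $H_\theta\ge\underline h>0$ for all $\theta\in\Theta$.
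\item[(\textbf{H1}):] Almost surely, $\Phi^t_\theta$ and $\wh\Phi^t_\theta$ are continuous on $\Theta$, and $\|\wh\Phi^t-\Phi^t\|_\Theta\to0$.
\end{enumerate}
No autoregressive structure and no mixing is required of the covariates. We measure the discrepancy between $\theta$ and $\theta^*$ by
\[
g^t_\theta=\Big(\frac{f^t_\theta-f^t_{\theta^*}}{\sigma_t},\ \frac{\sqrt2}{\nu}\Big\{\Big(\frac{M^t_\theta}{\sigma_t}\Big)^{\nu}-1\Big\}\Big)',\qquad \delta(\theta)=\|g^0_\theta\|_2 .
\]
The set of true parameters $\Theta^*=\{\theta\in\Theta:\delta(\theta)=0\}$ is compact. For a neighbourhood $V$ of $\Theta^*$ in $\Theta$, put $w_t=\sup_{\theta\in V}\sigma_t^2/H^t_\theta\ge1$. We assume \emph{one} of the next two conditions, which describe the regular and the singular case.
\begin{enumerate}
\item[(\textbf{HR}):] $\Theta^*=\{\theta^*\}$, and $\theta^*$ has a compact convex neighbourhood $V$ in $\Theta$ on which $\Phi^t_\theta$ is $C^2$ and $\wh\Phi^t_\theta$ is $C^1$. If $\partial g^0_{\theta^*}v=0$ a.s.\ with $v\in\R^d$, then $v=0$. Moreover,
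\[
\E\big[w_0(\|\partial g^0\|_V^2+\|\partial^2g^0\|_V^2)\big]<\infty,\qquad
D_t:=\|\wh\Phi^t-\Phi^t\|_V+\|\partial\wh\Phi^t-\partial\Phi^t\|_V\to0\ \text{ a.s.}
\]
\item[(\textbf{HS}):] $\Theta$ is semianalytic (for instance, defined by finitely many polynomial inequalities). The function $\Phi_\theta$ has a measurable extension to an open set $U\subset\mathbb C^d$ containing $\Theta^*$, on which $\Phi^t_\theta$ and $\wh\Phi^t_\theta$ are a.s.\ bounded and holomorphic. With $V=U\cap\Theta$,
\[
\E\big[w_0\|g^0\|_U^2\big]<\infty,\qquad D_t:=\|\wh\Phi^t-\Phi^t\|_U\to0\ \text{ a.s.}
\]
\end{enumerate}
Neither condition requires an interior point, and (\textbf{HS}) contains no identifiability or rank condition. Since $w_t\le\sigma_t^2/\underline h$, the moment conditions hold as soon as $\|\partial\Phi^0\|_V+\|\partial^2\Phi^0\|_V$, respectively $\|\Phi^0\|_U$, is square integrable.

\medskip
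The unobserved initial values limit the scales at which the quasi-likelihood can be studied. A positive, possibly random, sequence $(b_n)$ is called \emph{admissible} if, almost surely,
\begin{equation}\label{adm}
b_n=o(n)\qquad\text{and}\qquad A_n:=1+\sum_{t=1}^nD_t^2=o(b_n).
\end{equation}
If (\textbf{HR}) holds and $D_t=O(t^{-1/2})$ a.s., we only require $b_n=o(n)$ and $b_n\to\infty$. For convergence in distribution we use one more condition, whose second half is void under (\textbf{HR}).
\begin{enumerate}
\item[(\textbf{HI}):] Almost surely, $\sum_tD_t^2<\infty$, and $\wh\Phi^t_\theta=\wh\Phi^t_{\theta^*}$ for all $\theta\in\Theta^*$ and $t\ge1$.
\end{enumerate}

The Lipschitz conditions of Diop and Kengne (2021) imply that, for $\nu=1$ or $\nu=2$, the map $\theta\mapsto\Phi_\theta$ is $C^2$ and
\begin{equation}\label{lip}
\|\partial^i\Phi(y,x)-\partial^i\Phi(\tilde y,\tilde x)\|_\Theta\le\sum_{k\ge1}\alpha_k\big(|y_k^\nu-\tilde y_k^\nu|+\|x_k-\tilde x_k\|\big),\qquad i=0,1,2,
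\end{equation}
with $\sum_k\alpha_k<\infty$. Part (ii) of the next proposition shows that their conditions for strong consistency are a special case of ours.

\begin{prop}\label{prop1}
Assume (\textbf{H0}), (\ref{lip}) and $\E\|(Y_0,X_0)\|^r<\infty$ with $r\ge2\nu$. Assume also that $\Theta^*=\{\theta^*\}$, that $\Theta$ is convex near $\theta^*$, and that $\partial g^0_{\theta^*}v=0$ a.s.\ implies $v=0$.
\begin{enumerate}
\item[(i)] If $\alpha_k=O(k^{-\gamma})$ with $\gamma>1$, then (\textbf{H1}) and (\textbf{HR}) hold with $D_t=O(t^{1-\gamma})$ a.s. A sequence $b_n=o(n)$ is thus admissible if $\gamma\ge3/2$ and $b_n\to\infty$, or if $\gamma<3/2$ and $b_n/n^{3-2\gamma}\to\infty$.
\item[(ii)] If $r>4$ and $\sum_{k\ge3}(k\log\log k)^{-1/2}\sum_{j\ge k}\alpha_j<\infty$, then (\textbf{H1}) and (\textbf{HR}) hold and $\log\log n$ is admissible.
\end{enumerate}
\end{prop}

\subsection{Inference}
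Let $q_t(\theta)=(Y_t-f^t_\theta)^2/H^t_\theta+\log H^t_\theta$, and define $\wh q_t(\theta)$ likewise from $\wh f^t_\theta$ and $\wh H^t_\theta$. The quasi-log-likelihood is $\wh L_n(\theta)=-\frac12\sum_{t=1}^n\wh q_t(\theta)$.

A \emph{model} is a set $m\subset\{1,\ldots,d\}$ for which $\Theta_m=\{\theta\in\Theta:\theta_i=0\text{ for }i\notin m\}$ is nonempty. It is \emph{correct} if $\Theta_m$ meets $\Theta^*$. Let $\wh\theta(m)$ be any measurable maximizer of $\wh L_n$ on $\Theta_m$, and put
\[
Q_n(\theta)=2\{\wh L_n(\theta)-\wh L_n(\theta^*)\},\qquad \wh Q_n(m)=Q_n(\wh\theta(m)).
\]
The noise enters through $\zeta_t=(\xi_t,(\xi_t^2-1)/\sqrt2)'$. Its covariance matrix $\Sigma$, and twice the largest eigenvalue of $\Sigma$, are
\begin{equation}\label{cbar}
\Sigma=\begin{pmatrix}1&\mu_3/\sqrt2\\ \mu_3/\sqrt2&(\mu_4-1)/2\end{pmatrix},\qquad
\bar c=\frac{\mu_4+1+\sqrt{(\mu_4-3)^2+8\mu_3^2}}{2}.
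\end{equation}
Let $\HH$ be the Hilbert space of square integrable, $\mathcal F_{-1}$-measurable, $\R^2$-valued variables. The matrix $\Sigma$ acts on $\HH$ pointwise. Set $\mathcal K=\{\Sigma^{1/2}h:\|h\|_2\le1\}$. For a correct $m$, let $\mathcal C_m$ be the cone of all limits in $\HH$ of sequences $g^0_{\theta_k}/s_k$, with $\theta_k\in\Theta_m\cap V$ and $s_k\to0^+$. This cone need not be convex or finite-dimensional. Finally, let
\[
J_m(z)=\sup_{h\in\mathcal C_m}\{2\langle z,h\rangle-\|h\|_2^2\}=\sup\{\langle z,h\rangle_+^2:\ h\in\mathcal C_m,\ \|h\|_2\le1\}.
\]

\begin{thm}\label{th1}
Assume (\textbf{H0}), (\textbf{H1}), and (\textbf{HR}) or (\textbf{HS}). Let $m$ range over the correct models.
\begin{enumerate}
\item[(i)] $\dist(\wh\theta(m),\Theta^*)\to0$ a.s.
\item[(ii)] If $\log\log n$ is admissible, then a.s.\ the vectors $\big(\wh Q_n(m)/(2\log\log n)\big)_m$ are bounded, and their set of limit points is $\{(J_m(z))_m:z\in\mathcal K\}$. In particular,
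\[
\limsup_{n\to\infty}\frac{\wh Q_n(m)}{\log\log n}=2\sup\{\langle h,\Sigma h\rangle:\ h\in\mathcal C_m,\ \|h\|_2\le1\}\le\bar c\quad\text{a.s.}
\]
\item[(iii)] Under (\textbf{HI}), jointly in $m$,
\[
\wh Q_n(m)\xrightarrow{\ \mathcal D\ }\sup_{h\in\mathcal C_m}\{2\mathbb G(h)-\|h\|_2^2\},
\]
where $\mathbb G$ is a centered Gaussian process with covariance $\langle h,\Sigma\tilde h\rangle$, continuous on each $\mathcal C_m$.
\item[(iv)] Parts (ii) and (iii) also hold with $n\,\delta(\wh\theta(m))^2$ in place of $\wh Q_n(m)$.
\end{enumerate}
\end{thm}

Under (\textbf{HR}), the usual information matrices are $F=2\E[(\partial g^0_{\theta^*})'\partial g^0_{\theta^*}]$ and $G=4\E[(\partial g^0_{\theta^*})'\Sigma\,\partial g^0_{\theta^*}]$. Let $\Pi_m$ be the projection, for the norm $(v'Fv)^{1/2}$, onto the closed convex cone generated by $(\Theta_m\cap V)-\theta^*$.

\begin{Corol}\label{cor1}
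Assume (\textbf{H0}), (\textbf{H1}) and (\textbf{HR}), and let $m$ be correct. If $\log\log n$ is admissible, then a.s.\ the sequence $\sqrt{n/(2\log\log n)}\,(\wh\theta(m)-\theta^*)$ is bounded, and its set of limit points is
\[
\{\Pi_m(F^{-1}G^{1/2}u):\ \|u\|\le1\}.
\]
Under (\textbf{HI}), $\sqrt n(\wh\theta(m)-\theta^*)$ converges in distribution to $\Pi_m(Z)$, where $Z\sim\mathcal N_d(0,F^{-1}GF^{-1})$.
\end{Corol}

The limit $\Pi_m(Z)$ is the one in Andrews (1999), Francq and Zako\"ian (2007) and Diop and Kengne (2021). For $\nu=1$, Proposition \ref{prop1} shows that two moments of the observations are enough to obtain it.

\section{Model selection}
\subsection{Model selection framework}
Let $\mathcal M$ be a collection of models, and let $\mathcal M^*$ consist of its correct members. We assume that $\mathcal M^*$ has a unique element $m^*$ of smallest cardinality. The models need not be nested. For a possibly data-dependent $\kappa_n\ge0$, the selected model $\wh m_n$ is any minimizer over $\mathcal M$ of
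\[
\wh C_n(m)=-2\wh L_n(\wh\theta(m))+\kappa_n|m|.
\]

\subsection{The threshold and asymptotic results}
Define, with $c^*=0$ if $\mathcal M^*=\{m^*\}$,
\begin{equation}\label{cstar}
c^*=\max_{m\in\mathcal M^*\setminus\{m^*\}}\ \frac{2}{|m|-|m^*|}\ \sup_{z\in\mathcal K}\{J_m(z)-J_{m^*}(z)\}.
\end{equation}

\begin{thm}\label{th2}
Assume (\textbf{H0}), (\textbf{H1}), and (\textbf{HR}) or (\textbf{HS}). Then $0\le c^*\le\bar c$, and the following hold.
\begin{enumerate}
\item[(i)] If $(\kappa_n)$ is admissible, then $P(\wh m_n=m^*)\to1$.
\item[(ii)] If $(\kappa_n)$ is admissible and $\liminf\kappa_n/\log\log n>c^*$ a.s., then a.s.\ $\wh m_n=m^*$ for all large $n$.
\item[(iii)] If $\log\log n$ is admissible and $\limsup\kappa_n/\log\log n<c^*$ a.s., then a.s.\ $\wh m_n\ne m^*$ infinitely often.
\item[(iv)] If (\textbf{HI}) holds, $c^*>0$ and $(\kappa_n)$ is deterministic, then $P(\wh m_n=m^*)\to1$ implies $\kappa_n\to\infty$.
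\end{enumerate}
\end{thm}

The bound $\bar c$ depends neither on the dimension nor on the singularities of the models, and it equals $2$ for Gaussian noise. It is attained for every noise distribution. Indeed, let $(u_1,u_2)'$ be a leading unit eigenvector of $\Sigma$. Take $\nu=1$, $f_\theta=\theta u_1$, $M_\theta=1+\theta u_2/\sqrt2$, $\Theta=[-1,1]$, $\theta^*=0$ and $\mathcal M=\{\emptyset,\{1\}\}$. Then $g^t_\theta=\theta(u_1,u_2)'$ and $c^*=\bar c$.

\begin{Corol}\label{cor2}
Let the assumptions of Theorem \ref{th2} hold.
\begin{enumerate}
\item[(i)] If $f_\theta$ does not depend on $\theta$, then $c^*\le\mu_4-1$. If $M_\theta$ does not depend on $\theta$, then $c^*\le2$. In both cases equality holds if, for some $m\in\mathcal M^*$ with $|m|=|m^*|+1$, the cone $\mathcal C_m$ contains a nonzero vector orthogonal to $\mathcal C_{m^*}$.
\item[(ii)] Assume that $\log\log n$ is admissible and that $\E\sup_{\theta\in V}|(Y_0-f^0_\theta)/M^0_\theta|^4<\infty$. Compute $\wh c_n$ from (\ref{cbar}), using the empirical moments of the residuals $(Y_t-\wh f^t_\theta)/\wh M^t_\theta$ at the QMLE over $\Theta$. Then $\wh c_n\to\bar c$ a.s., and $\kappa_n=(1+\varepsilon)\wh c_n\log\log n$ is strongly consistent for every $\varepsilon>0$.
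\end{enumerate}
\end{Corol}

\section{Some examples}
\subsection{ARMAX-GARCH-X models}
Consider, with finite sums and with $\odot$ the componentwise product,
\begin{equation}\label{armax}
\begin{cases}
Y_t=\phi_0+\sum_{i\ge1}\phi_iY_{t-i}+\sum_{i\ge1}\chi_i'X_{t-i}+\varepsilon_t+\sum_{j\ge1}\vartheta_j\varepsilon_{t-j},\qquad\varepsilon_t=\sigma_t\xi_t,\\[1mm]
\sigma_t^2=a_0+\sum_{i\ge1}a_i\varepsilon_{t-i}^2+\sum_{j\ge1}\beta_j\sigma_{t-j}^2+\sum_{i\ge1}\pi_i'(X_{t-i}\odot X_{t-i}).
\end{cases}
\end{equation}
Let $\Theta$ be a compact semianalytic set of coefficients. We require on $\Theta$ that $a_0>0$, that $a_i,\beta_j,\pi_i\ge0$, that $\sum_j\beta_j<1$, and that $1+\sum_j\vartheta_jz^j\ne0$ for $|z|\le1$.

\begin{prop}\label{prop2}
Assume (\textbf{H0}) and $\E\|(Y_0,X_0)\|^4<\infty$. Then (\ref{armax}) satisfies (\textbf{H1}) and (\textbf{HS}) with $\nu=2$, and every $b_n\to\infty$ with $b_n=o(n)$ is admissible. Hence $\kappa_n=c\log\log n$ is strongly consistent for every $c>\bar c$.
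\end{prop}

Common factors, zero coefficients and collinear covariates are all allowed, provided that $m^*$ is unique. With the same moments, the conclusion also holds for the double autoregressive model of Diop and Kengne (2021), in which $\Phi_\theta$ is linear in $\theta$ and has finite memory.

\subsection{GARCH models without moment conditions}
Let $Y_t=\sigma_t\xi_t$ with $\sigma_t^2=a_0+\sum_{i=1}^{\bar q}a_iY_{t-i}^2+\sum_{j=1}^{\bar p}\beta_j\sigma_{t-j}^2$. For some $0<\underline a<\bar a$ and $\bar\beta<1$, take
\[
\Theta=\Big\{\underline a\le a_0\le\bar a,\quad 0\le a_i\le\bar a,\quad\beta_j\ge0,\quad\sum_j\beta_j\le\bar\beta\Big\}.
\]
The collection $\mathcal M$ consists of all GARCH$(p,q)$ models with $p\le\bar p$ and $q\le\bar q$. Write $\mathcal A_\theta(z)=\sum_{i\ge1}a_iz^i$ and $\mathcal B_\theta(z)=1-\sum_j\beta_jz^j$.

\begin{prop}\label{prop3}
Let $(Y_t)$ be a strictly stationary, non-anticipative GARCH$(p^*,q^*)$ process, with $1\le p^*\le\bar p$, $1\le q^*\le\bar q$, $(p^*,q^*)\ne(\bar p,\bar q)$ and $1<\mu_4<\infty$. Assume that $\theta^*$ is in the relative interior of the GARCH$(p^*,q^*)$ parameter set, and that $\mathcal A_{\theta^*}$ and $\mathcal B_{\theta^*}$ are coprime. Then (\textbf{H0}), (\textbf{H1}), (\textbf{HS}), (\textbf{HI}) and the conditions of Corollary \ref{cor2}(ii) hold, $m^*$ is the GARCH$(p^*,q^*)$ model, and
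\[
c^*=\mu_4-1 .
\]
\end{prop}

Integrated GARCH processes are included. For standardized Student noise with five degrees of freedom, the threshold is $8$. In the present normalization, the GARCH constant stated by Kamila (2021) is $(\mu_4-1)/2$, which is too small by Theorem \ref{th2}(iii).

\subsection{Sharpness of the assumptions}
In the following examples $d=1$, $\theta^*=0$ and $\mathcal M=\{\emptyset,\{1\}\}$. Write $\wh Q_n=\wh Q_n(\{1\})$. The wrong model is selected whenever $\wh Q_n>\kappa_n$.

\begin{prop}\label{prop4}
\begin{enumerate}
\item[(i)] \emph{Analyticity.} For every deterministic $\kappa_n=o(\log n)$, there is a model with $P(\wh m_n=m^*)\to0$ in which the noise is Gaussian, $M_\theta=1$, the covariates are bounded and i.i.d., and $f^t_\theta=f(\theta,X_{t-1})$ with $f$ of class $C^\infty$ and compactly supported.
\item[(ii)] \emph{Memory.} Let $K>0$. For $1<\gamma<3/2$, there is a model as in Proposition \ref{prop1}(i) with $\liminf\wh Q_n/n^{3-2\gamma}>K$ a.s. There is also a model satisfying (\textbf{H0}), (\textbf{H1}), (\textbf{HS}) and $D_t=O(t^{-1/2})$ with $\liminf\wh Q_n/\log n>K$ a.s. In particular, the BIC can fail in both cases.
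\item[(iii)] \emph{Moments.} One can have $\limsup\wh Q_n/\log\log n=\infty$ a.s.\ if the condition $\mu_4<\infty$ is dropped. The same is true if the square in the moment condition of (\textbf{HR}) or (\textbf{HS}) is replaced by any smaller power.
\item[(iv)] \emph{The critical value.} Among models satisfying the assumptions of Theorem \ref{th2}, with $\log\log n$ admissible, the penalty $c^*\log\log n$ is strongly consistent for some and not for others.
\end{enumerate}
\end{prop}

\section{Summary and conclusion}
When the effect of the initial values is negligible, the minimal strongly consistent penalty has the exact constant (\ref{cstar}), and its worst case is (\ref{cbar}). Boundary points and, for analytic models, loss of identifiability do not increase this worst case. For Lipschitz coefficients of order $k^{-\gamma}$ with $\gamma<3/2$, the initial values can dominate, and the critical order for the class becomes $n^{3-2\gamma}$.

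We have not treated collections that grow with $n$, nor noncompact parameter sets. A true pure ARCH process is outside Proposition \ref{prop3}; it is covered by Proposition \ref{prop2} when it has a fourth moment.

\section{Proofs of the main results}
Below, $C$ is a constant and $C_*$ is an a.s.\ finite random constant. Both may change from line to line. The symbols $o$ and $O$ are meant pathwise, and $\bar\xi_t=1+\xi_t^2$. We use four known facts.
\begin{enumerate}
\item[(F1)] Let $(u_t)$ be stationary, nonnegative and integrable. Then $\sum_{t=1}^n\lambda_tu_t\le C_*\sum_{t=1}^n\lambda_t$ for all $n$ and all nonincreasing sequences $\lambda_t\ge0$. This is Abel summation with $C_*=\sup_kk^{-1}\sum_{t=1}^ku_t$.
\item[(F2)] Let $(\eta_t)$ be an adapted, conditionally centered sequence in a separable Hilbert space. Suppose that $\E[\|\eta_t\|^2|\mathcal F_{t-1}]\le\lambda_t$, with $\lambda_t$ finite and predictable, and put $\Lambda_n=1+\sum_{t=1}^n\lambda_t$. Then a.s.\ $\sum_{t=1}^n\eta_t=O(\Lambda_n)$, and the series converges on $\{\Lambda_\infty<\infty\}$. Indeed, $\sum_t\lambda_t/\Lambda_t^2\le1$, so the martingale $\sum_t\eta_t/\Lambda_t$ converges, and Abel summation applies.
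\item[(F3)] Let $(\eta_t)$ be a stationary, ergodic, square integrable martingale difference sequence in a separable Hilbert space, with covariance operator $\Gamma$. Then $(2n\log\log n)^{-1/2}\sum_{t=1}^n\eta_t$ is a.s.\ relatively compact, and its set of limit points is the image of the closed unit ball under $\Gamma^{1/2}$ (Cuny (2015), Theorem 2.3 and Corollary 2.6). Also, $n^{-1/2}\sum_{t=1}^n\eta_t$ converges in distribution to $\mathcal N(0,\Gamma)$. This follows from Billingsley (1961) by finite-dimensional projection, since $\Gamma$ has finite trace.
\item[(F4)] If $S$ is semianalytic and $\theta_0\in\overline S$, then some continuous curve on $[0,1]$ starts at $\theta_0$ and maps $(0,1]$ into $S$ (the curve selection lemma, {\L}ojasiewicz (1965)).
\end{enumerate}

\subsection{Proof of Proposition \ref{prop1}}
Let $u_t=|Y_t|^\nu+\|X_t\|\in L^{r/\nu}$. By (\ref{lip}), $\|\partial^i\Phi^0\|_\Theta\le C+\sum_k\alpha_ku_{-k}\in L^2$, which gives the moment condition. Both $D_t$ and $\|\wh\Phi^t-\Phi^t\|_\Theta$ are at most $\bar D_t=2\sum_{j\ge0}\alpha_{t+j}u_{-j}$.

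In case (i), (F1) gives $\bar D_t\le C_*\sum_{j\ge0}(t+j)^{-\gamma}=O(t^{1-\gamma})$.

In case (ii), let $\rho_t=\sum_{j\ge t}\alpha_j$. The sequence $\rho_t/\sqrt{t\log\log t}$ is nonincreasing and summable, so it is $O(1/t)$. Thus $\rho_t=O(\sqrt{\log\log t/t})$. It follows that $\sum_t\E\bar D_t^{r/2}\le C\sum_t\rho_t^{r/2}<\infty$, so $\bar D_t\to0$ a.s. It also follows that
\[
\sum_{t\ge3}\frac{\E\bar D_t^2}{\log\log t}\le C\sum_{t\ge3}\frac{\rho_t}{\sqrt{t\log\log t}}<\infty .
\]
Kronecker's lemma gives $A_n=o(\log\log n)$ a.s. \fin

\subsection{Proof of Theorem \ref{th1} and Corollary \ref{cor1}}
We first localize the estimators by Wald's argument. We then write $g^t_\theta$ linearly in a Hilbert space coordinate whose size is comparable to $\delta(\theta)$. Finally, we expand and maximize $Q_n$ in this coordinate.

\begin{lem}\label{lem1}
If $K\subset\Theta\setminus\Theta^*$ is compact, then $\limsup n^{-1}\sup_KQ_n<0$ a.s. If $\theta_0\in\Theta^*$, then $Q_n(\theta_0)=o(n)$ a.s.
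\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem1}.}
For $\theta_0\in\Theta^*$ and large $t$, we have $|\wh q_t(\theta_0)-q_t(\theta^*)|\le C\bar\xi_t\|\wh\Phi^t-\Phi^t\|_\Theta$. Hence $n^{-1}\sum_{t=1}^n\wh q_t(\theta_0)$ tends to the finite limit $\E q_0(\theta^*)$. This proves the second claim.

For $\theta_1\notin\Theta^*$, conditioning on $\mathcal F_{-1}$ gives
\[
\E q_0(\theta_1)-\E q_0(\theta^*)=\E\Big[\frac{(f^0_{\theta_1}-f^0_{\theta^*})^2}{H^0_{\theta_1}}+\frac{\sigma_0^2}{H^0_{\theta_1}}-1-\log\frac{\sigma_0^2}{H^0_{\theta_1}}\Big]\in(0,\infty].
\]
Let $q_t^\varepsilon$ be the infimum of $(Y_t-f)^2/M^2+\log M^2$ over all $f\in\R$ and $M\ge\underline h^{1/2}$ such that $(f,M^\nu)$ is within $\varepsilon$ of $\{\Phi^t_\theta:\|\theta-\theta_1\|\le\varepsilon\}$. Then $\log\underline h\le q_t^\varepsilon\uparrow q_t(\theta_1)$ as $\varepsilon\downarrow0$. So $\E q_0^\varepsilon>\E q_0(\theta^*)$ for some $\varepsilon>0$. By (\textbf{H1}), for large $t$ we have $\wh q_t(\theta)\ge q_t^\varepsilon$ whenever $\|\theta-\theta_1\|\le\varepsilon$. The ergodic theorem and a finite covering of $K$ finish the proof. \fin

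The next lemma replaces the invertibility of the information matrix. The operator $T$ in it need not have a bounded inverse.

\begin{lem}\label{lem2}
Let $T:\mathcal E\to\HH$ be a bounded injective operator between real Hilbert spaces. Let $O\subset\R^d$ be open, let $v:O\to\mathcal E$ be real analytic, and let $K\subset O$ be compact. Then there is a constant $C$ such that $\|v(\theta)\|\le C\|Tv(\theta)\|$ for all $\theta\in K$.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem2}.}
Fix $\theta_0\in K$. The ring $\mathcal O$ of germs of real analytic functions at $\theta_0$ is Noetherian and local, with maximal ideal $\mathfrak m$. By Krull's intersection theorem, every ideal satisfies $\mathcal I=\bigcap_N(\mathcal I+\mathfrak m^N)$; see Zariski and Samuel (1960). Take for $\mathcal I$ the ideal generated by the germs $\langle Tv(\cdot),y\rangle$, $y\in\HH$. It is generated by finitely many of them, say those given by $y_1,\ldots,y_J$.

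Let $x\in\mathcal E$. Since $T$ is injective, $T^*$ has dense range, so $T^*z_k\to x$ for some $z_k\in\HH$. The germs $\langle v(\cdot),T^*z_k\rangle$ belong to $\mathcal I$, and their Taylor coefficients converge to those of $\langle v(\cdot),x\rangle$. The image of $\mathcal I$ in the finite-dimensional space $\mathcal O/\mathfrak m^N$ is a linear subspace, hence closed. Therefore $\langle v(\cdot),x\rangle\in\mathcal I+\mathfrak m^N$ for all $N$, and so $\langle v(\cdot),x\rangle\in\mathcal I$. In a neighbourhood of $\theta_0$, which may depend on $x$, we get
\[
|\langle v(\theta),x\rangle|\le C_x\sum_{j\le J}|\langle Tv(\theta),y_j\rangle|\le C_x'\|Tv(\theta)\| .
\]
By compactness, such a bound holds on all of $K$, for each $x$. Thus the set of vectors $v(\theta)/\|Tv(\theta)\|$, with $\theta\in K$ and $v(\theta)\ne0$, is weakly bounded. It is bounded by the Banach--Steinhaus theorem. \fin

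\begin{lem}\label{lem3}
There exist a compact neighbourhood $V_0\subset V$ of $\Theta^*$ in $\Theta$, a separable Hilbert space $\mathcal E$, a nonrandom map $v:V_0\to\mathcal E$, random linear operators $P_t:\mathcal E\to\R^2$ and variables $W_t\ge\|P_t\|$, with the following properties. The pair $(P_t,W_t)$ is a fixed measurable function of the past at time $t-1$, $\E[w_0W_0^2]<\infty$, and:
\begin{enumerate}
\item[(a)] The operator $T:\mathcal E\to\HH$, $Tv=P_0v$, is injective. The map $v$ vanishes on $\Theta^*$, and the set $\{v(\theta)/\delta(\theta):\theta\in V_0\setminus\Theta^*\}$ is relatively compact.
\item[(b)] Almost surely, for all $t$ and all $\theta\in V_0$, $g^t_\theta=P_tv(\theta)+r^t_\theta$ with $\|r^t_\theta\|\le\delta(\theta)^2W_t$. Moreover, $|\sum_{t=1}^n\zeta_t'r^t_\theta|\le\delta(\theta)^2\,o(n)$ uniformly in $\theta$.
\item[(c)] For every correct $m$ and $h\in\mathcal C_m$, $\inf_{\theta\in\Theta_m\cap V_0}\|g^0_\theta/s-h\|_2\to0$ as $s\to0^+$.
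\end{enumerate}
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem3}.}
By dominated convergence, $\delta$ is continuous on $V$. By (\textbf{H1}) and compactness, $\delta(\theta_k)\to0$ implies $\dist(\theta_k,\Theta^*)\to0$.

\medskip
\noindent\emph{Case} (\textbf{HR}). Take $\mathcal E=\R^d$, $v(\theta)=\theta-\theta^*$, $P_t=\partial g^t_{\theta^*}$ and $W_t=C(\|\partial g^t\|_V+\|\partial^2g^t\|_V)$. Then $T$ is injective and
\[
r^t_\theta=\int_0^1(1-s)\,\partial^2g^t_{\theta^*+sv(\theta)}[v(\theta),v(\theta)]\,ds .
\]
Hence $\|v(\theta)\|\le C\delta(\theta)$ on a small convex neighbourhood $V_0$. This gives (a) and the bound on $r^t_\theta$. The rest of (b) is the uniform ergodic theorem for the centered functions $\zeta_t'\partial^2g^t_\theta$. The cone $\mathcal C_m$ is the image under $T$ of the closed cone generated by $(\Theta_m\cap V)-\theta^*$, and (c) follows from convexity.

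\medskip
\noindent\emph{Case} (\textbf{HS}). Choose $\varrho>0$ and finitely many $\theta_i\in\Theta^*$ such that the closed polydiscs of radius $2\varrho$ around the $\theta_i$ lie in $U$, and the interiors of the real cubes $K_i=\{\|\theta-\theta_i\|_\infty\le\varrho/2\}$ cover $\Theta^*$. Put $V_0=\Theta\cap\bigcup_iK_i$. Expand $g^t_\theta$ in a power series and take real parts. By Cauchy's inequalities,
\begin{equation}\label{series}
g^t_\theta=\sum_kg^t_{i,k}\Big(\frac{\theta-\theta_i}{\varrho}\Big)^k\quad(\theta\in\Theta\cap K_i),\qquad\|g^t_{i,k}\|\le2^{-|k|}\|g^t\|_U,
\end{equation}
where $k$ runs over multi-indices. On the space $\ell^2$ indexed by the pairs $(i,k)$, define
\[
\tilde P_tu=\sum_{i,k}u_{i,k}\,g^t_{i,k},\qquad P_tu=\sum_{i,k}(3/2)^{|k|}u_{i,k}\,g^t_{i,k},\qquad(\mathsf Ku)_{i,k}=(2/3)^{|k|}u_{i,k}.
\]
Then $\mathsf K$ is compact, $\tilde P_t=P_t\mathsf K$, and $\|P_t\|\le W_t:=C\|g^t\|_U$. Let $\tilde T,T:\ell^2\to\HH$ be the operators given by $\tilde P_0$ and $P_0$. Let $\tilde\pi$ and $\pi$ be the orthogonal projections onto $(\ker\tilde T)^\perp$ and $\mathcal E:=(\ker T)^\perp$. The two kernels are separable. So, outside a single null set, $\tilde P_t=\tilde P_t\tilde\pi$ and $P_t=P_t\pi$ for all $t$.

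Let $u_i(\theta)\in\ell^2$ have the coordinates $((\theta-\theta_i)/\varrho)^k$ in block $i$ and $0$ elsewhere. This map is analytic for $\|\theta-\theta_i\|_\infty<\varrho$. Lemma \ref{lem2}, applied to $\tilde\pi u_i$ and $\tilde T$, gives
\[
\|\tilde\pi u_i(\theta)\|\le C\delta(\theta),\qquad\theta\in\Theta\cap K_i .
\]
For $\theta\in V_0$, take the first $i$ with $\theta\in K_i$ and set $v(\theta)=\pi\mathsf K\tilde\pi u_i(\theta)$. The compactness of $\mathsf K$ gives (a). Also, $P_tv(\theta)=\tilde P_tu_i(\theta)=g^t_\theta$, so (b) holds with $r^t_\theta=0$.

For (c) we use curve selection, as Drton (2009) does for semialgebraic models. The case $h=0$ is trivial, so we may assume $\|h\|_2=1$. There are points $\theta_k\in\Theta_m$, tending to some $\theta_0\in\Theta^*$, with $g^0_{\theta_k}/\delta(\theta_k)\to h$. By (\ref{series}), $\langle g^0_\theta,h\rangle$ and $\delta(\theta)^2$ extend analytically near $\theta_0$. For $0<\varepsilon<1$, the set
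\[
S=\{\theta\in\Theta_m\cap V_0:\ \langle g^0_\theta,h\rangle>0,\ \ \langle g^0_\theta,h\rangle^2>(1-\varepsilon)^2\delta(\theta)^2\}
\]
is therefore semianalytic near $\theta_0$, and $\theta_0\in\overline S$. Along the curve given by (F4), $\delta$ is continuous, starts at $0$ and is positive afterwards. So for every small $s>0$ there is $\theta\in S$ with $\delta(\theta)=s$. For this point, $\|g^0_\theta/s-h\|_2^2\le2\varepsilon$. \fin

Define $x_n=n^{-1/2}\sum_{t=1}^nP_t^*\zeta_t\in\mathcal E$. Fact (F3) applies to this sum, with $\Gamma=T^*\Sigma T$.

\begin{lem}\label{lem4}
Let $(b_n)$ be admissible, or let $b_n=1$ and assume (\textbf{HI}). Almost surely, for every sequence $\theta_n\in V_0$ with $\delta_n:=\delta(\theta_n)\to0$,
\[
Q_n(\theta_n)=2\sqrt n\,\langle x_n,v(\theta_n)\rangle-n\delta_n^2+o(n\delta_n^2+b_n).
\]
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem4}.}
\emph{Step 1: one observation.} For $h=(h_1,h_2)'$ with $s:=1+\nu h_2/\sqrt2>0$, put $\varpi=s^{-2/\nu}$ and
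\[
\psi_t(h)=\xi_t^2-(\xi_t-h_1)^2\varpi+\log\varpi,\qquad
B_t=\begin{pmatrix}1&\sqrt2\,\xi_t\\ \sqrt2\,\xi_t&1+(1+\nu/2)(\xi_t^2-1)\end{pmatrix}.
\]
Note that $\E[B_t|\mathcal F_{t-1}]$ is the identity. With $\varphi(x)=x^2\min(1,x)$, we have
\begin{equation}\label{taylor}
|\psi_t(h)-2\zeta_t'h+h'B_th|\le C\bar\xi_t(1+\varpi)\varphi(\|h\|).
\end{equation}
For $\|h\|\le1/\nu$, this follows from the expansions
\[
\log\varpi=-\sqrt2h_2+\tfrac\nu2h_2^2+O(|h_2|^3),\qquad\varpi=1-\sqrt2h_2+(1+\tfrac\nu2)h_2^2+O(|h_2|^3).
\]
For $\|h\|>1/\nu$, each term is at most $C\bar\xi_t(1+\varpi)\|h\|^2$, because $|\log\varpi|\le\varpi+2s/\nu$.

Let
\[
e^t_\theta=\Big(\frac{\wh f^t_\theta-f^t_\theta}{\sigma_t},\ \frac{\sqrt2}{\nu}\,\frac{(\wh M^t_\theta)^\nu-(M^t_\theta)^\nu}{\sigma_t^\nu}\Big)',\qquad\text{so that}\quad\|e^t_\theta\|\le CD_t/\sigma_t .
\]
Then $q_t(\theta^*)-\wh q_t(\theta)=\psi_t(g^t_\theta+e^t_\theta)$. At this point, $\varpi=\sigma_t^2/\wh H^t_\theta\le w_t(1+CD_t)^{2/\nu}\le C_*w_t$. We also have $\varphi(x+y)\le8\{\varphi(x)+\varphi(y)\}$ and $w_t\varphi(\|e^t_\theta\|)\le CD_t^3$. Hence (\ref{taylor}) gives
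\begin{equation}\label{decomp}
\wh q_t(\theta^*)-\wh q_t(\theta)=2\zeta_t'g^t_\theta-(g^t_\theta)'B_tg^t_\theta+\Delta_t(\theta),
\end{equation}
where $\Delta_t(\theta)=E_t(\theta)-E_t(\theta^*)+R_t(\theta)$, with
\[
E_t(\theta)=2\zeta_t'e^t_\theta-2(g^t_\theta)'B_te^t_\theta-(e^t_\theta)'B_te^t_\theta,\qquad
|R_t(\theta)|\le C_*\bar\xi_t\{w_t\varphi(\|g^t_\theta\|)+D_t^3\}.
\]

\noindent\emph{Step 2: the stationary terms.} By Lemma \ref{lem3}, we have $\|v(\theta)\|\le C\delta(\theta)$, $\|g^t_\theta\|\le C\delta(\theta)W_t$ and $\|Tv(\theta)\|_2=\delta(\theta)+O(\delta(\theta)^2)$. The ergodic theorem in the space of Hilbert--Schmidt operators gives $n^{-1}\sum_{t=1}^nP_t^*B_tP_t\to T^*T$. With Lemma \ref{lem3}(b), this yields
\[
\sum_{t=1}^n\{2\zeta_t'g^t_{\theta_n}-(g^t_{\theta_n})'B_tg^t_{\theta_n}\}=2\sqrt n\,\langle x_n,v(\theta_n)\rangle-n\delta_n^2+o(n\delta_n^2).
\]
Moreover,
\begin{equation}\label{cubic}
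\sum_{t=1}^n\bar\xi_tw_t\varphi(\|g^t_{\theta_n}\|)\le C\delta_n^2\sum_{t=1}^n\bar\xi_tw_tW_t^2\min(1,\delta_nW_t)=o(n\delta_n^2).
\end{equation}
For the last equality, bound $\delta_n$ inside the minimum by $1/j$, apply the ergodic theorem, and let $j\to\infty$.

\medskip
\noindent\emph{Step 3: the initial values.} It remains to prove that $\sum_{t=1}^n\Delta_t(\theta_n)=o(n\delta_n^2+b_n)$.

Under (\textbf{HS}), expand $e^t_\theta$ as in (\ref{series}), with coefficients $e^t_{i,k}$, and let $\eta_t=(\zeta_t'e^t_{i,k})_{i,k}\in\ell^2$. This sequence is conditionally centered, $\E[\|\eta_t\|^2|\mathcal F_{t-1}]\le CD_t^2$, and $\zeta_t'e^t_\theta=\langle\eta_t,u_i(\theta)\rangle$ with $\|u_i(\theta)\|\le C$ on $\Theta\cap K_i$. Under (\textbf{HR}), set $\eta_t=0$ and use instead the bound $\|e^t_\theta-e^t_{\theta^*}\|\le C\delta(\theta)D_t$.

In both cases, (\ref{cubic}), the boundedness of $(D_t)$ and the Cauchy--Schwarz inequality give, for $0\le N<n$,
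\begin{equation}\label{init}
\Big|\sum_{t=N+1}^n\Delta_t(\theta_n)\Big|\le o(n\delta_n^2)+C_*\big(a_{N,n}+\delta_n\sqrt{n\,a_{N,n}}\big),
\end{equation}
where $C_*$ does not depend on $N$ and
\[
a_{N,n}=\sum_{t=N+1}^n\bar\xi_tD_t^2+\Big\|\sum_{t=N+1}^n\eta_t\Big\|.
\]
Apply (F2) to $\eta_t$ and to $(\xi_t^2-1)D_t^2$. It shows that $a_{0,n}=O(A_n)$. It also shows that $\sup_na_{N,n}\to0$ as $N\to\infty$ when $\sum_tD_t^2<\infty$. There are three cases.
\begin{itemize}
\item If $A_n=o(b_n)$, use (\ref{init}) with $N=0$.
\item Suppose that $b_n=1$ and (\textbf{HI}) holds. By (\ref{decomp}), each $\Delta_t$ is continuous and vanishes on $\Theta^*$. So $\sum_{t=1}^N\Delta_t(\theta_n)\to0$ for each fixed $N$. Use (\ref{init}) and let $N\to\infty$.
\item Suppose that (\textbf{HR}) holds, $D_t=O(t^{-1/2})$ and $b_n\to\infty$. Then $|E_t(\theta)-E_t(\theta^*)|\le C_*\delta(\theta)\bar\xi_t(1+W_t)t^{-1/2}$. By (F1) and (\ref{cubic}), $\sum_{t=1}^n\Delta_t(\theta_n)=o(n\delta_n^2)+O(1+\delta_n\sqrt n)$, which is $o(n\delta_n^2+b_n)$. \fin
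\end{itemize}

For a correct $m$, let $\mathcal T_m=T^{-1}\mathcal C_m$ and $I_m(x)=\sup_{v\in\mathcal T_m}\{2\langle x,v\rangle-\|Tv\|_2^2\}$. The last lemma is a pathwise version of the cone approximation of Chernoff (1954).

\begin{lem}\label{lem5}
We have $T\mathcal T_m=\mathcal C_m$. The function $I_m$ is weakly sequentially continuous and positively homogeneous of degree $2$. For $(b_n)$ as in Lemma \ref{lem4} and $\ell_n=\|x_n\|^2+b_n$, almost surely,
\[
\wh Q_n(m)=I_m(x_n)+o(\ell_n),\qquad n\,\delta(\wh\theta(m))^2=I_m(x_n)+o(\ell_n).
\]
Under (\textbf{HR}), we also have $\sqrt n(\wh\theta(m)-\theta^*)=\Pi_m(2F^{-1}x_n)+o(\sqrt{\ell_n})$ a.s.
\end{lem}

\noindent\textbf{Proof of Lemma \ref{lem5}.}
Let $\theta_k\in\Theta_m\cap V_0$ and $s_k\to0^+$, with $\delta(\theta_k)=O(s_k)$. By Lemma \ref{lem3}, the sequence $v(\theta_k)/s_k$ is relatively compact and $\|Tv(\theta_k)-g^0_{\theta_k}\|_2=o(s_k)$. Its limit points therefore lie in $\mathcal T_m$. If moreover $g^0_{\theta_k}/s_k\to h$, then $h$ is in the range of $T$, and $v(\theta_k)/s_k\to T^{-1}h$ by injectivity. Thus $T\mathcal T_m=\mathcal C_m$.

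By Lemma \ref{lem3}(a), it also follows that $\{v\in\mathcal T_m:\|Tv\|_2\le1\}$ is relatively compact. In particular, $T^{-1}$ is continuous on $\mathcal C_m$. Since $I_m(x)$ is the supremum of $\langle x,v\rangle_+^2$ over this set, $I_m$ has the stated properties.

Fix an outcome for which the preceding almost sure statements hold, and put $s_n=\sqrt{\ell_n/n}$. By (F3), $s_n\to0$. By Lemma \ref{lem1}, $\dist(\wh\theta(m),\Theta^*)\to0$, so $\delta_n:=\delta(\wh\theta(m))\to0$. Take $\theta_0\in\Theta_m\cap\Theta^*$. Lemma \ref{lem4} and the inequality $\wh Q_n(m)\ge Q_n(\theta_0)$ give
\[
(1-o(1))\,n\delta_n^2\le C\sqrt n\,\delta_n\|x_n\|+o(b_n).
\]
Hence $\delta_n=O(s_n)$. So every subsequence has a further subsequence along which $x_n/\sqrt{\ell_n}$ converges weakly to some $x$, and $v(\wh\theta(m))/s_n$ converges in norm to some $\wh v\in\mathcal T_m$. Along it, Lemma \ref{lem4} gives
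\[
\wh Q_n(m)/\ell_n\to2\langle x,\wh v\rangle-\|T\wh v\|_2^2 .
\]
For any $v\in\mathcal T_m$, Lemma \ref{lem3}(c) provides $\theta_n\in\Theta_m\cap V_0$ with $g^0_{\theta_n}/s_n\to Tv$. Then $Q_n(\theta_n)/\ell_n\to2\langle x,v\rangle-\|Tv\|_2^2$ along the same subsequence. Since $\wh Q_n(m)\ge Q_n(\theta_n)$, the vector $\wh v$ attains the supremum that defines $I_m(x)$. Thus $\wh Q_n(m)/\ell_n$ and $I_m(x_n)/\ell_n$ both tend to $I_m(x)$.

Optimality of $\wh v$ along its own ray gives $\|T\wh v\|_2^2=I_m(x)$, so $n\delta_n^2/\ell_n$ has the same limit. Under (\textbf{HR}), $\|Tv\|_2^2=v'Fv/2$, and the unique maximizer is $\wh v=\Pi_m(2F^{-1}x)$. The map $\Pi_m$ is continuous and positively homogeneous. As the initial subsequence was arbitrary, the three expansions follow. \fin

We now prove the theorem. Part (i) follows from Lemma \ref{lem1}.

Since $\Gamma=(T^*\Sigma^{1/2})(T^*\Sigma^{1/2})^*$, the image of the unit ball under $\Gamma^{1/2}$ is $T^*\mathcal K$. Also, $I_m(T^*z)=J_m(z)$. So (F3) shows that, almost surely,
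\begin{equation}\label{cluster}
\Big(\frac{I_m(x_n)}{2\log\log n}\Big)_m\ \text{ is bounded, with set of limit points }\ \{(J_m(z))_m:z\in\mathcal K\}.
\end{equation}
Lemma \ref{lem5} with $b_n=\log\log n$ gives (ii). The formula for the upper limit uses $\sup_{z\in\mathcal K}\langle z,h\rangle^2=\langle h,\Sigma h\rangle$.

Under (\textbf{HI}), take $b_n=1$. By (F3), $x_n$ converges in distribution to $x_\infty\sim\mathcal N(0,\Gamma)$. The remainders in Lemma \ref{lem5} are then $o_P(1)$, and (iii) holds with $\mathbb G(h)=\langle x_\infty,T^{-1}h\rangle$.

Part (iv) and Corollary \ref{cor1} follow in the same way from the other two expansions of Lemma \ref{lem5}. For the corollary, note that $\Gamma=G/4$. \fin

\subsection{Proof of Theorem \ref{th2} and Corollary \ref{cor2}}
The bounds on $c^*$ follow from $0\in\mathcal K$ and from $0\le J_m(z)\le\|z\|_2^2\le\bar c/2$ on $\mathcal K$. For every $m$,
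\begin{equation}\label{diff}
\wh C_n(m)-\wh C_n(m^*)=\kappa_n(|m|-|m^*|)-\{\wh Q_n(m)-\wh Q_n(m^*)\}.
\end{equation}
If $m$ is not correct and $\kappa_n=o(n)$, then (\ref{diff}) is a.s.\ eventually positive by Lemma \ref{lem1}. If $m\in\mathcal M^*\setminus\{m^*\}$ and $(\kappa_n)$ is admissible, then Lemma \ref{lem5} gives
\[
\wh Q_n(m)-\wh Q_n(m^*)=I_m(x_n)-I_{m^*}(x_n)+o(\|x_n\|^2+\kappa_n).
\]
\begin{enumerate}
\item[(i)] We have $\|x_n\|=O_P(1)$ and $\kappa_n\to\infty$. So (\ref{diff}) is positive with probability tending to one.
\item[(ii)] Here $\|x_n\|^2=O(\log\log n)=O(\kappa_n)$. By (\ref{cluster}), the last display is at most $c^*(|m|-|m^*|)\log\log n+o(\kappa_n)$. So (\ref{diff}) is eventually positive.
\item[(iii)] Let $m$ attain the maximum in (\ref{cstar}). By Theorem \ref{th1}(ii), the upper limit of $\{\wh Q_n(m)-\wh Q_n(m^*)\}/\log\log n$ is $c^*(|m|-|m^*|)$. So (\ref{diff}) is negative infinitely often.
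\item[(iv)] Choose $m\in\mathcal M^*$ and $z\in\mathcal K$ with $J_m(z)>J_{m^*}(z)$. The support of $x_\infty$ contains the line through $T^*z$. By continuity and homogeneity, $I_m(x_\infty)-I_{m^*}(x_\infty)$ exceeds any given constant with positive probability. By Theorem \ref{th1}(iii), $P(\wh m_n\ne m^*)$ has a positive lower limit along any subsequence on which $\kappa_n$ is bounded. \fin
\end{enumerate}

\noindent\textbf{Proof of Corollary \ref{cor2}.}
(i) In each case, one fixed coordinate vanishes on all the cones. For $h,\tilde h$ in the cones we thus have $\langle\Sigma h,\tilde h\rangle=\lambda\langle h,\tilde h\rangle$, with $\lambda=(\mu_4-1)/2$ in the first case and $\lambda=1$ in the second. Hence $J_m\le\lambda$ on $\mathcal K$, and $c^*\le2\lambda$. Suppose that $\lambda>0$ and that $h\in\mathcal C_m$ is a unit vector orthogonal to $\mathcal C_{m^*}$. Then $z=\Sigma h/\sqrt\lambda$ belongs to $\mathcal K$, $J_m(z)=\lambda$ and $J_{m^*}(z)=0$.

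(ii) Put $\xi_t(\theta)=(Y_t-f^t_\theta)/M^t_\theta$. For $\theta\in V$, the residual differs from $\xi_t(\theta)$ by at most $CD_t(1+|\xi_t(\theta)|)$. By Theorem \ref{th1}(i) and the ergodic theorem, the mean fourth power of the differences between the residuals and the $\xi_t$ has upper limit at most
\[
C\,\E\sup_{\dist(\theta,\Theta^*)\le1/j}|\xi_0(\theta)-\xi_0|^4
\]
for all large $j$. This tends to $0$ by dominated convergence. So the third and fourth empirical moments converge to $\mu_3$ and $\mu_4$, and Theorem \ref{th2}(ii) applies. \fin

\subsection{Proof of Proposition \ref{prop2}}
By compactness, there are $\rho<1$ and a bounded complex neighbourhood $U$ of $\Theta$ such that $1+\sum_j\vartheta_jz^j$ and $1-\sum_j\beta_jz^j$ are bounded away from $0$ for $\theta\in U$ and $|z|\le1/\rho$. Invert these two filters. Then $f^t_\theta$ is an affine function of the $(Y_{t-k},X_{t-k})$, and $H^t_\theta$ is an affine function of the $(Y_{t-k}-f^{t-k}_\theta)^2$ and $X_{t-k}\odot X_{t-k}$. The coefficients at lag $k$ are holomorphic and bounded by $C\rho^k$ on $U$. Hence $\|f^0\|_U\in L^4$ and $\|H^0\|_U\in L^2$.

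Truncating the past changes $Y_s-f^s_\theta$ by a function whose supremum over $U$ has $L^4$ norm at most $C\rho^{\max(s,0)}$. Thus $\|D_t\|_2\le Ct\rho^t$, and $\sum_tD_t^2<\infty$ a.s. \fin

\subsection{Proof of Proposition \ref{prop3}}
The process is ergodic, and $\E|Y_0|^{2s}<\infty$ for some $s\in(0,1)$; see Bougerol and Picard (1992) and Berkes {\it et al.} (2003). This gives (\textbf{H0}). Take $\nu=2$ and write
\[
H^t_\theta=\psi_0(\theta)+\sum_{k\ge1}\psi_k(\theta)Y_{t-k}^2,\qquad\psi_0(\theta)=\frac{a_0}{\mathcal B_\theta(1)},\qquad\sum_{k\ge1}\psi_k(\theta)z^k=\frac{\mathcal A_\theta(z)}{\mathcal B_\theta(z)}.
\]
The $\psi_k$ are holomorphic and decay geometrically, uniformly on a complex neighbourhood of $\Theta$. So the truncation errors decay geometrically a.s.

A series $d_0+\sum_kd_kY_{t-k}^2$ with geometrically decaying coefficients vanishes a.s.\ only if all $d_k$ vanish. Otherwise, the first $k\ge1$ with $d_k\ne0$ would make $\xi_{t-k}^2$ measurable with respect to $\mathcal F_{t-k-1}$, which contradicts $\mu_4>1$. Hence $\theta\in\Theta^*$ if and only if $\psi_k(\theta)=\psi_k(\theta^*)$ for all $k$. This proves (\textbf{H1}) and (\textbf{HI}). By coprimality, every $\theta\in\Theta^*$ satisfies $\mathcal A_\theta=R\mathcal A_{\theta^*}$ and $\mathcal B_\theta=R\mathcal B_{\theta^*}$ for a polynomial $R$ with $R(0)=1$. This identifies $m^*$ and shows that $\Theta_{m^*}\cap\Theta^*=\{\theta^*\}$.

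\medskip
\noindent\emph{The moment condition.} For $\theta\in\Theta$ near $\Theta^*$, let $1/\rho(\theta)>1$ be the unique positive root of $\mathcal B_\theta$. The function $\rho$ is continuous. It equals $\rho^*:=\rho(\theta^*)$ on $\Theta^*$, because $\mathcal B_{\theta^*}$ divides $\mathcal B_\theta$ there.

Fix $\lambda>1$ with $\lambda^2(\lambda\rho^*)^{s/3}<1$. For $\theta\in\Theta^*$ and $|z|\le1/(\lambda\rho^*)$, we have $|\mathcal B_\theta(z)|\ge1-1/\lambda$. Hence $|\psi_k(\theta)|\le C(\lambda\rho^*)^k$ on a small complex neighbourhood $U$ of $\Theta^*$.

All $\psi_k(\theta^*)$ are positive. So, after shrinking $U$, the $\psi_k$ with $k\le\max(\bar p,\bar q)$ are bounded away from $0$ on $V$, and $\rho(\theta)\ge\rho^*/\lambda$ on $V$. For larger $k$ we have $\psi_k=\sum_j\beta_j\psi_{k-j}$. By induction, $\psi_k(\theta)\ge\rho(\theta)^k/C$ on $V$. Therefore $|\psi_k(\theta)|\le C\lambda^{2k}\psi_k(\tilde\theta)$ for all $\theta\in U$ and $\tilde\theta\in V$.

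Following Francq and Zako\"ian (2004), we use the inequality $x/(1+x)\le x^{s/3}$ to get
\[
\frac{|H^0_\theta|}{H^0_{\tilde\theta}}\le C+C\sum_{k\ge1}\lambda^{2k}\frac{\psi_k(\tilde\theta)Y_{-k}^2}{\underline a+\psi_k(\tilde\theta)Y_{-k}^2}\le C+C\sum_{k\ge1}\lambda^{2k}(\lambda\rho^*)^{ks/3}|Y_{-k}|^{2s/3}.
\]
The right-hand side belongs to $L^3$. So $w_0$ and $\|g^0\|_U$ belong to $L^3$, and (\textbf{HS}) holds. The expectation in Corollary \ref{cor2}(ii) equals $\mu_4\E w_0^2<\infty$.

\medskip
\noindent\emph{The threshold.} Obtain $m$ from $m^*$ by raising one order by one. We claim that the derivatives $\partial_ig^0_{\theta^*}$, $i\in m$, are linearly independent. Indeed, a vanishing directional derivative, denoted by a dot, gives $\dot{\mathcal A}\mathcal B_{\theta^*}=\mathcal A_{\theta^*}\dot{\mathcal B}$. Thus $\dot{\mathcal A}=R\mathcal A_{\theta^*}$ and $\dot{\mathcal B}=R\mathcal B_{\theta^*}$, with $R(0)=0$. Only one order was raised, so $R=0$. Then $\dot\psi_0=0$ gives $\dot a_0=0$.

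It follows that $\mathcal C_{m^*}$ is the span $L$ of the $\partial_ig^0_{\theta^*}$, $i\in m^*$, and that $\mathcal C_m$ contains $L+\R_+h$ for some $h\notin L$. The component of $h$ orthogonal to $L$ is nonzero and lies in $\mathcal C_m$. Corollary \ref{cor2}(i) gives $c^*=\mu_4-1$. \fin

\subsection{Proof of Proposition \ref{prop4}}
Unless stated otherwise, $M_\theta=1$, $\Theta=[0,1]$, and the noise is Gaussian and independent of the covariates.

\medskip
\noindent(i) Increasing $\kappa_n$ if necessary, assume that $\kappa_n\to\infty$. Put $N_n=\lceil e^{\kappa_n}\rceil=n^{o(1)}$ and $\epsilon_k=\sup\{n^{-1/4}:N_n\ge k\}$. Then $\epsilon_k=O(k^{-j})$ for every $j$. Take a smooth function with values in $[0,1]$, supported in $(0,1)$ and equal to $1$ on $[1/3,2/3]$. Let $\chi_k$ be its affine copy on $[1/(k+1),1/k]$. The function
\[
f(\theta,x)=\sum_{k\ge1}\epsilon_k\chi_k(\theta)\chi_k(x)
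\]
is $C^\infty$, because derivatives of a given order of $\chi_k$ grow polynomially in $k$. Let the $X_t$ be i.i.d.\ and uniform on $[0,1]$, and set
\[
s_{k,n}^2=\sum_{t=2}^n\chi_k(X_{t-1})^2,\qquad Z_{k,n}=s_{k,n}^{-1}\sum_{t=2}^n\chi_k(X_{t-1})\xi_t .
\]
Each $s_{k,n}^2$ dominates a binomial variable with mean $(n-1)/(3k(k+1))$. By Chebyshev's inequality and a union bound, with probability tending to one, $s_{k,n}^2\ge n^{3/4}$ for all $k\le N_n$. On this event, $\epsilon_ks_{k,n}\ge n^{1/8}$. So, for large $n$ and each $k\le N_n$, some $\theta$ satisfies $\epsilon_k\chi_k(\theta)s_{k,n}=\sqrt{\kappa_n}$. Hence
\[
\wh Q_n\ge2\sqrt{\kappa_n}\max_{k\le N_n}Z_{k,n}-\kappa_n .
\]
The $\chi_k$ have disjoint supports. Given the covariates, the $Z_{k,n}$ are therefore independent and standard normal, and their maximum is $(1+o_P(1))\sqrt{2\kappa_n}$. Thus $P(\wh Q_n>\kappa_n)\to1$.

\medskip
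\noindent(ii) Take $X_t\equiv1$, $\rho_t=\sum_{k\ge t}k^{-\gamma}$ and $f^t_\theta=\theta+a\sum_kk^{-\gamma}X_{t-k}$. Then $Y_t-\wh f^t_\theta=\xi_t+a\rho_t-\theta$. For large $n$,
\begin{equation}\label{bias}
\wh Q_n=\frac1n\Big(\sum_{t=1}^n\xi_t+a\sum_{t=1}^n\rho_t\Big)_+^2 .
\end{equation}
For $\gamma<3/2$ and $a>0$, this is equivalent to $a^2n^{3-2\gamma}/\{(\gamma-1)(2-\gamma)\}^2$.

For the second model, take $\gamma=3/2$ and $f^t_\theta=a(1-\theta)\sum_kk^{-3/2}(X_{t-k}-1)$. Then $g^t_\theta=0$, $D_t=O(t^{-1/2})$, and
\[
Q_n(1)=\sum_{t=1}^n(2a\rho_t\xi_t+a^2\rho_t^2)\sim4a^2\log n\quad\text{a.s.}
\]
In both models it remains to choose $a$ large.

\medskip
\noindent(iii) Let $\mu_4=\infty$, $f_\theta=0$, $H_\theta=1+\theta$ and $\Theta=[-1/2,1/2]$. Put $u_n=n^{-1}\sum_{t=1}^n\xi_t^2$. For large $n$,
\[
\wh Q_n=n(u_n-1-\log u_n)\ge n(u_n-1)^2/4 .
\]
By Strassen (1966), sums $S_n$ of i.i.d.\ variables with infinite variance satisfy $\limsup|S_n|/\sqrt{n\log\log n}=\infty$ a.s. This proves the first claim.

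Next, given $0<r<2$, fix $a\in(r,2)$. Let $f^t_\theta=\theta X_{t-1}$ and $\Theta=[-1,1]$, with i.i.d.\ covariates such that $P(X_0>x)=x^{-a}$ for $x\ge1$. Then $\E X_0^r<\infty$. Let the noise be standardized Student with five degrees of freedom. Put $S_n=\sum_{t=2}^nX_{t-1}\xi_t$ and $s_n^2=\sum_{t=2}^nX_{t-1}^2$. The martingale strong law gives $S_n/s_n^2\to0$, so $\wh Q_n=S_n^2/s_n^2$ for large $n$. Consider the events
\[
\Omega_n=\{X_{n-1}\ge s_{n-1},\ |\xi_n|\ge(\log n)^{1/5}\}.
\]
Given $(X_{t-1},\xi_t)_{t<n}$, the probability of $\Omega_n$ is at least $z_n/(Cn\log n)$, where $z_n=n\,s_{n-1}^{-a}$. The sequence $1/z_n$ is tight by the stable limit theorem. So $\inf_n\E[z_n\mathbf 1_A]>0$ for every event $A$ of positive probability, and $\sum_nz_n/(n\log n)$ cannot be bounded on $A$. This series therefore diverges a.s. By the conditional Borel--Cantelli lemma, $\Omega_n$ occurs infinitely often.

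On $\Omega_n$ we have $|S_n|+|S_{n-1}|\ge s_n|\xi_n|/\sqrt2$. Hence $\max(\wh Q_{n-1},\wh Q_n)\ge(\log n)^{2/5}/8$ infinitely often.

\medskip
\noindent(iv) Use the first model of (ii) with $\gamma=3/2$. Then $c^*=2$, $\log\log n$ is admissible, and $\sum_{t=1}^n\rho_t\sim4\sqrt n$. Recall the integral test of Feller (1943): for $\lambda_n\uparrow\infty$, the event that $\sum_{t=1}^n\xi_t>\lambda_n\sqrt n$ infinitely often has probability $0$ or $1$ according as $\sum_n\lambda_ne^{-\lambda_n^2/2}/n$ converges or diverges.

This series diverges for $\lambda_n=\sqrt{2\log\log n}$ and converges for $\lambda_n=\sqrt{2\log\log n}+1$. By (\ref{bias}), the penalty $2\log\log n$ is strongly consistent for $a=-1$ and is not for $a=0$. \fin

\end{document}
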